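# Lines in bridgeless graphs: a superlinear lower bound and a counterexample to the $n^{4/3}$ conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that a connected graph with $n$ vertices and $b$ bridges has $\Omega((n-b)^{20/19})$ metric lines. This proves the conjecture of Aboulker, Matamala, Rochet and Zamora that all but finitely many bridgeless graphs have at least as many lines as vertices. It also answers their question on the graphs with fewer than $n-b$ lines, and implies the Chen–Chvátal conjecture for all sufficiently large graphs. In the other direction, we construct graphs with no universal line and $O(n^{8/7})$ lines, disproving a conjecture of Chvátal.

## 1. Introduction

All graphs are finite, simple and connected, with $n\ge2$ vertices. Three vertices are *collinear* if one lies on a geodesic (shortest path) between the other two. The *line* $L(a,b)$ consists of $a$, $b$ and all vertices collinear with them. A line is *universal* if it contains every vertex. Let $\ell(G)$ be the number of distinct lines of $G$, and $\mathrm{br}(G)$ the number of bridges.

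Chen and Chvátal [4] conjectured that an $n$-point metric space has a universal line or at least $n$ lines. This says nothing about the many graphs that have a universal line, such as bipartite graphs. Aboulker, Matamala, Rochet and Zamora proposed that, for large graphs, bridges are the only obstruction to having many lines.

**Problem A** ([2, Section 2]; see also [3]). Do all graphs with $\ell(G)+\mathrm{br}(G)<n$ arise from a finite set of graphs by subdividing bridges? In particular, is it true, as conjectured there, that all but finitely many bridgeless graphs have at least $n$ lines?

Chvátal conjectured the true order of magnitude when there is no universal line.

**Conjecture B** ([6, Section 3.4]). Graphs without a universal line have $\Omega(n^{4/3})$ lines.

**Previous results.** For graphs without a universal line, the successive lower bounds were $\Omega(n^{2/7})$ by Chiniforooshan and Chvátal [5], $\Omega(n^{4/7})$ by Aboulker, Chen, Huzhang, Kapadia and Supko [1], and $\Omega(n^{2/3})$ by Huang [7]. The best constructions had $\Theta(n^{4/3})$ lines [1, 5, 6].

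The bridgeless conjecture was known for special classes, including graphs of bounded diameter [1], a class containing the chordal and distance-hereditary graphs [2], bipartite graphs [11], and locally connected graphs [9]. The graphs of diameter two or three with fewer than $n$ lines have been classified [8, 10].

**New results.** We answer Problem A affirmatively and disprove Conjecture B.

**Theorem 1.** There is an absolute constant $c>0$ such that every graph satisfies
$$\ell(G)\ge c\,(n-\mathrm{br}(G))^{20/19}.$$

**Corollary 2.**

1. All but finitely many bridgeless graphs have at least $n$ lines.
2. All graphs with $\ell(G)+\mathrm{br}(G)<n$ arise from finitely many such graphs by subdividing bridges.
3. Let $\mathrm{ul}(G)$ be the number of pairs of vertices whose line is universal. All but finitely many graphs satisfy $\ell(G)+\mathrm{ul}(G)\ge n$. In particular, all but finitely many graphs satisfy the Chen–Chvátal conjecture.

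The inequality in part 3 was conjectured for all graphs in [2].

**Theorem 3.** For every $k\ge2$ there is a graph with $n=3k^7+1$ vertices, no universal line, and $O(n^{8/7})$ lines.

The line of a bridge is universal, so these graphs are bridgeless. We do not determine the optimal exponent in $[20/19,\,8/7]$, nor the finite exceptional sets in Corollary 2.

**Method.** We start from the key idea of Huang [7], which builds on [1]. One studies all pairs that generate a given line. Interlocked generating pairs are arranged along a geodesic, and that geodesic can be used to produce other lines.

In a graph, this structure is described by the cut vertices of the subgraph induced by the line (Section 2). It shows that a graph with few lines has long nested families of generating pairs (Sections 3 and 4). Huang obtains new lines from points that witness non-universality. We use instead a third neighbour of a vertex on the geodesic, so universal lines do no harm. The main step is to show that $s$ disjoint nested families of length $\eta$ give about $s\eta^{3/2}$ lines (Section 5).

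We use one external result about lines.

**Theorem** ([5, Theorem 3]). A metric space on $k\ge2$ points with all nonzero distances in $\{1,2\}$ has $\Omega(k^{4/3})$ lines.

## 2. Pairs that generate the same line

Fix a graph $G$ with vertex set $V$ and distance $d$, and put $m=\ell(G)$. We write $A\lesssim B$ if $A\le CB$ for an absolute constant $C$.

We write $[x_1\cdots x_k]$ if $d(x_1,x_k)=\sum_i d(x_i,x_{i+1})$. Equal vertices are allowed. Put
$$I(a,b)=\{x:[a\,x\,b]\},\qquad I^\circ(a,b)=I(a,b)\setminus\{a,b\},\qquad X(a,b)=\{x:[x\,a\,b]\}.$$
Then $L(a,b)$ is the disjoint union of $X(a,b)$, the *interior* $I^\circ(a,b)$, and $X(b,a)$. We use the following terms.

- A *generator* of a line $L$ is a pair $\{a,b\}$ with $L(a,b)=L$ and $d(a,b)\ge2$.
- A *bottleneck* of a pair $\{a,b\}$ is a vertex of $I^\circ(a,b)$ that lies on every $a$–$b$ geodesic. Equivalently, no other vertex of $I(a,b)$ has the same distance from $a$.
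- A *junction* of $\{a,b\}$ is a bottleneck with at least three neighbours in $I(a,b)$.
- A *tower over* $b$ is a set of vertices $a_1,\dots,a_k$ such that $[b\,a_1\cdots a_k]$ and all the pairs $\{b,a_i\}$ are generators of one line.
- A *branch vertex* is a vertex of degree at least three in $G$.

**Lemma 4.** Let $\{a,b\}$ be a generator of $L$, and let $H=G[L]$.

(a) If $x\in X(a,b)$, then $I(x,a)\subseteq X(a,b)$. The graph $H$ is connected, and $d_H(a,x)=d(a,x)$ for all $x\in L$. Hence $[a\,w\,x]$ whenever $w$ lies on every $a$–$x$ path in $H$.

(b) In $H$, all neighbours of a vertex of $X(a,b)\setminus\{a\}$ lie in $X(a,b)$, and all neighbours of a vertex of $I^\circ(a,b)$ lie in $I(a,b)$. Hence every path in $H$ that leaves $X(a,b)$ contains $a$.

(c) A vertex of $I^\circ(a,b)$ is a cut vertex of $H$ if and only if it is a bottleneck of $\{a,b\}$. In that case it separates $X(a,b)$ from $X(b,a)$ in $H$.

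*Proof.* Part (a) follows from the definitions.

For (b), let $x\in X(a,b)\setminus\{a\}$. If $u\in I^\circ(a,b)$, then $[x\,a\,u]$, so $d(x,u)\ge2$. If $y\in X(b,a)$, then
$$2d(a,b)=\big(d(x,b)-d(y,b)\big)+\big(d(y,a)-d(x,a)\big)\le2d(x,y),$$
so $d(x,y)\ge2$. These facts and their symmetric versions give (b).

For (c), a path in $H$ from $X(a,b)$ to $X(b,a)$ contains an $a$–$b$ path inside $I(a,b)$. Along it, $d(a,\cdot)$ takes every value from $0$ to $d(a,b)$, so it contains every bottleneck. Conversely, suppose some $a$–$b$ geodesic avoids $w\in I^\circ(a,b)$. Every vertex of $L\setminus\{w\}$ is joined to $a$ or $b$ by a geodesic in $H-w$, so $H-w$ is connected. ∎

**Lemma 5.** If $H=G[L]$ has a cut vertex, then some $r\in L$ lies in the interior of no generator of $L$.

*Proof.* We may assume that $L$ has a generator. Let $s$ be a cut vertex, and let $r$ be farthest from $s$ in $H$. Suppose $r\in I^\circ(a,b)$ for a generator $\{a,b\}$. The vertex $s$ lies in $X(a,b)\cup X(b,a)$ or is a bottleneck of $\{a,b\}$. In each case $H$ contains a geodesic from $s$ through $r$ to $a$ or $b$. This contradicts the choice of $r$. ∎

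Given a *root* $r\in L$, we orient each generator whose interior avoids $r$ by writing it as $(a,b)$ with $[r\,b\,a]$. We call $a$ its *outer end* and $b$ its *inner end*.

**Lemma 6.** Let $(a,b)$ and $(a',b')$ be oriented generators of $L$ with $d(r,a')\ge d(r,a)$. Then
$$a'\in X(a,b)\qquad\text{or}\qquad[a\,b\,b'\,a'].$$
Moreover, the inner ends of the oriented generators of $L$ with a given outer end $a$ form a tower over $a$.

*Proof.* Suppose $a'\notin X(a,b)$. The vertices of $I^\circ(a,b)$ are closer to $r$ than $a$ is, so $a'\in X(b,a)$.

If $a\in X(a',b')$, then Lemma 4 gives $[a\,a'\,r]$, which is impossible since $a\ne a'$. If $a\in I^\circ(a',b')$, then $[r\,b\,a\,a']$, contrary to our supposition. Hence $[a\,b'\,a']$.

If $b'\notin X(b,a)$, then Lemma 4 gives $[r\,b\,b']$ and $[b'\,b\,a']$ with $b\neq b'$. This contradicts $[r\,b'\,a']$. Hence $[a\,b\,b']$, and so $[a\,b\,b'\,a']$.

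For the last statement, let $a=a'$. If $b'\in X(a,b)$, then Lemma 4 gives $[b'\,a\,r]$, which is false. So $[a\,b\,b']$ or $[a\,b'\,b]$. ∎

**Lemma 7.** Let $vz$ be an edge and $Q$ a geodesic starting at $v$. There is a set of at most two edges of $Q$ with the following property: if $x,y$ are distinct vertices of $Q$ and $z\notin L(x,y)$, then the subpath $Q[x,y]$ contains one of these edges.

*Proof.* The function $f(x)=d(z,x)-d(v,x)$ is non-increasing along $Q$, with values in $\{-1,0,1\}$. Take the edges on which it decreases. If $f(x)=f(y)$, then $z\in L(x,y)$. ∎

Part (b) of the next lemma concerns Huang's "purple" pairs. Such pairs were also treated in [1]; we give a self-contained proof.

**Lemma 8.**

(a) A set of vertices with no collinear triple has size at most $3\sqrt m$.

(b) If $G[L]$ has no cut vertex, then $L$ has at most $3\sqrt m$ generators.

(c) Every vertex has degree $\lesssim m^{3/4}$.

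*Proof.* In (a), the pairs of the set have distinct lines, and $\binom k2\le m$ implies $k\le3\sqrt m$. For (c), apply the quoted theorem to a closed neighbourhood. Its lines are intersections of lines of $G$ with that neighbourhood.

For (b), Lemma 4(b) shows that every generator satisfies $L=I(a,b)$. Then $b$ is the unique vertex of $L$ farthest from $a$, so the generators are pairwise disjoint. Let $S$ be the set of their ends, and let $x'$ denote the partner of $x\in S$. Summing the four distances between two generators in two ways shows that all generators have the same length $D$. Thus $d(x,y')=D-d(x,y)$ for all $x,y\in S$.

Take $x,y$ from different generators. Put $M=L(x,y)\cap S$ and $J=J(x,y)=I^\circ(x,y)\cap S$. The map $z\mapsto z'$ exchanges $X(x,y)\cap S$ and $X(y,x)\cap S$. If $z\in J$, then
$$d(x,z')+d(z',y)=2D-d(x,y)>d(x,y),$$
so $z'\notin M$. Therefore $J=\{z\in M:z'\notin M\}$ is determined by the line $L(x,y)$.

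If $J$ contains a vertex $z$, then $x$ and $y$ are the only vertices $w\in M\setminus J$ with $I(z,w)\cap(M\setminus J)=\{w\}$. In this case the line determines $\{x,y\}$.

If $J(x,y)=J(x,y')=\emptyset$, then $X(x,y)\cap S=I(x,y')\cap S=\{x,y'\}$. In this case $M=\{x,x',y,y'\}$.

So any two generators give a line, $L(x,y)$ or $L(x,y')$, from which both can be recovered. The number $k$ of generators therefore satisfies $\binom k2\le m$. ∎

## 3. Counting pairs

**Proposition 9.** Let $U$ be a set of $N$ vertices, let $\mathcal P$ be a set of at least $N^2/3$ unordered pairs from $U$, and let $\eta,\omega\ge1$. Suppose that:

(i) if $A$ is a tower over $b$ and $\{a,b\}\in\mathcal P$ for all $a\in A$, then $|A|\le\eta$;

(ii) every pair in $\mathcal P$ has at most $\omega$ bottlenecks in $U$.

Then $N^2\lesssim m\eta(\omega+\sqrt m)+\eta^2$.

*Proof.* Let $B(a,b)$ be the closed ball with centre $a$ and radius $d(a,b)$. Delete $\{a,b\}$ from $\mathcal P$ if $B(a,b)$ or $B(b,a)$ contains at most $N/10$ vertices of $U$. For a fixed $a$, at most $N/10$ vertices $b\in U$ satisfy $|B(a,b)\cap U|\le N/10$, since all of them lie in the largest such ball. So at least $N^2/5$ pairs remain.

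By Lemma 8, at most $O(Nm^{3/4})$ of these pairs are edges, and at most $3m^{3/2}$ are generators of lines $L$ for which $G[L]$ has no cut vertex.

Now fix a line $L$ such that $H=G[L]$ has a cut vertex, and let $K$ be the set of its generators that remain in $\mathcal P$. Lemmas 5 and 6 and hypothesis (i) give $|K|\le\eta N$. We use this bound when $L=V$. For $L\ne V$ we prove
$$|K|\lesssim\eta(\omega+\sqrt m).\tag{1}$$

*Step 1: each vertex $u$ is interior to at most $\eta(\omega+1)$ pairs of $K$.*

Orient these pairs using a root $r$ from Lemma 5. Let $(a',b')$ be one of them with $d(r,a')$ largest, and let $(a,b)$ be any other. Their interiors meet, so $[a\,b\,b'\,a']$ fails, and Lemma 6 gives $a'\in X(a,b)$. Also $d(r,b')<d(r,u)<d(r,a)$, so $b'\notin X(a,b)$ by Lemma 4.

Hence every $a'$–$b'$ geodesic contains $a$. So $a=a'$, or $a$ is a bottleneck of $\{a',b'\}$. There are thus at most $\omega+1$ outer ends, and each has at most $\eta$ inner ends by Lemma 6.

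*Step 2: proof of (1).*

Choose a new root $r\in L$ with a neighbour $z\notin L$. By Step 1, we may ignore the pairs with $r$ in their interior. Orient the others, and list them by non-increasing distance from $r$ to the outer end. Go through the list and select $(a,b)$ if $B(a,b)$ is disjoint from the balls of all previously selected pairs. At most nine pairs are selected.

Assign each pair $(a,b)$ to a selected pair $(a',b')$ such that $d(r,a')\ge d(r,a)$ and $B(a,b)$ meets $B(a',b')$. Fix $(a',b')$, and count the pairs assigned to it according to Lemma 6.

First suppose $a'\in X(a,b)$. Fix an $r$–$a'$ geodesic $Q$ in $H$. It contains $b$ and $a$. Since $z\notin L$, the subpath $Q[b,a]$ contains one of the edges given by Lemma 7. Since $d(a,b)\ge2$, an end of that edge is interior to $\{a,b\}$. By Step 1 there are at most $4\eta(\omega+1)$ such pairs.

Now suppose $[a\,b\,b'\,a']$. Since the two balls meet, $b=b'$. Partially order the outer ends of these pairs by putting $a\preceq\tilde a$ if $[b'\,a\,\tilde a]$. Chains are towers over $b'$, so they have size at most $\eta$. Incomparable elements satisfy $[a\,b'\,\tilde a]$, so an antichain has no collinear triple and has size at most $3\sqrt m$. Hence there are at most $3\eta\sqrt m$ such pairs. This proves (1).

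Summing over all lines gives
$$N^2\lesssim Nm^{3/4}+m^{3/2}+\eta N+m\eta(\omega+\sqrt m),$$
which implies the proposition. ∎

## 4. Junctions and bottlenecks

**Lemma 10.** Let $\mu\ge4$. Suppose there are $s$ disjoint sets of vertices, each consisting of $\mu$ junctions of some pair. Then $m\gtrsim s\mu^2$.

*Proof.* Consider one of the sets, with its pair $\{a,b\}$. After possibly exchanging $a$ and $b$, at least half of its members have two neighbours closer to $b$. Call these members $v_1,\dots,v_k$, in order from $a$, and let $x_i,y_i$ be two such neighbours of $v_i$. Neither $x_i$ nor $y_i$ is a bottleneck or equal to $b$.

For $i<j$, put $L=L(x_i,x_j)$ and $w=v_j$. We have $[v_i\,x_i\,w\,x_j\,b]$ and $d(x_i,x_j)\ge2$. Since $d(y_i,x_j)=d(x_i,x_j)$ and $1\le d(x_i,y_i)\le2$, we have $y_i\notin L$. Likewise $y_j\notin L$. Therefore
$$I(v_i,w)\not\subseteq L\qquad\text{and}\qquad I(w,b)\not\subseteq L.\tag{2}$$
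On the other hand, $y_h\in L$ for $i<h<j$. Since the sets are disjoint, $L$ and $w$ together determine the set, $j$ and $i$. It remains to show that each line occurs with at most two vertices $w$.

The vertex $w$ is a bottleneck of $\{x_i,x_j\}$, so it separates $v_i$ from $b$ in $G[L]$. Let $\{c,c'\}$ be any generator of $L$, and suppose $w\in X(c,c')$. Then $w$ separates $c'$ from some $u\in\{v_i,b\}$. Lemma 4(a) gives $[u\,w\,c\,c']$, and hence $I(u,w)\subseteq L$. This contradicts (2). So $w$ is interior to every generator of $L$, and by Lemma 4(c) it is a bottleneck of each.

Suppose that $L$ occurs with three distinct vertices $w_1,w_2,w_3$. They lie on a common geodesic, say $[w_1\,w_2\,w_3]$. Then $w_2$ lies between two other bottlenecks of every generator of $L$, so it is adjacent to neither end of any generator. But by construction $w_2$ is adjacent to an end of its own generator, a contradiction. ∎

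**Lemma 11.** Let $a_1,\dots,a_k$ be a tower over $b$ consisting of branch vertices, and let $1<i<k$. Then $a_i$ is a bottleneck of $\{a_1,a_k\}$. If it is not a junction of this pair, then it has a neighbour $z_i$ with
$$d(z_i,a_j)=d(a_i,a_j)+1\quad\text{for all }j.$$

*Proof.* Let $L$ be the line of the tower. Every $a_k$–$a_1$ geodesic lies in $L$ and leaves $X(a_i,b)$, so it contains $a_i$.

If $a_i$ is not a junction, it has a neighbour $z\notin I(a_1,a_k)$. If $z\in L$, then Lemma 4(b) gives $z\in X(a_1,b)\cap I(b,a_k)\subseteq I(a_1,a_k)$. So $z\notin L$.

Since $z\notin L(b,a_i)$, we have $d(b,z)=d(b,a_i)$. Since $z\notin L(b,a_j)$, we get
$$d(z,a_j)>|d(b,z)-d(b,a_j)|=d(a_i,a_j).\qquad∎$$

We call $z_i$ a *tooth* at $a_i$. The distance formula shows that, for any tooth $z_h$ and any $i<j$,
$$z_h\notin L(a_i,a_j)\iff i<h<j.\tag{3}$$

**Lemma 12.** Let $W$ be a set of branch vertices that are bottlenecks of one pair $\{a,b\}$. If every tower contained in $W$ has size at most $\eta$, where $\eta\ge1$, then $|W|\lesssim\sqrt{m\eta}$. In all cases, $|W|\lesssim m^{3/4}$.

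*Proof.* By Lemma 10, only $O(\sqrt m)$ members of $W$ are junctions of $\{a,b\}$. Every other $v\in W$ has a neighbour $z\notin I(a,b)$, and then $d(z,a)=d(v,a)+1$ or $d(z,b)=d(v,b)+1$. By symmetry, assume that the first equality holds for at least half of these vertices. Call them $v_1,\dots,v_t$, in order from $a$, with corresponding neighbours $z_1,\dots,z_t$.

Let $i<\lfloor t/2\rfloor<j$. The line $L(v_i,v_j)$ contains $z_j$. By Lemma 4(b), it contains no $z_h$ with $i<h<j$. So the line determines $j$. For a fixed $j$, the vertices $v_i$ giving the same line form a tower over $v_j$. Hence $t^2\lesssim m\eta$, which proves the first statement.

For the second, consider any tower of branch vertices. By Lemma 10, it contains $O(\sqrt m)$ junctions of the pair formed by its first and last vertices. If $t\geq 3$ of its vertices have teeth, then (3) gives at least $\binom{t-1}2$ distinct lines. By Lemma 11, the tower therefore has size $O(\sqrt m)$. Now apply the first statement. ∎

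## 5. Disjoint towers give many lines

**Proposition 13.** Let $\mu\ge4$ and $\eta\ge2(\mu+2)$. Let $U$ be a set of branch vertices such that no pair of vertices has more than $\mu$ junctions in $U$. If $U$ contains $s$ disjoint towers of size $\eta$, then $m\gtrsim s\eta^{3/2}$.

*Proof.* The first and last vertices of a tower form its *end pair*. Call a vertex of one of the towers *clean* if it is not in the end pair of its tower and is not a junction of any of the $s$ end pairs. At most $s(\mu+2)\le s\eta/2$ of the tower vertices are not clean. By Lemma 11, every clean vertex has a tooth.

A *leg* is a pair of clean vertices of one tower with another clean vertex of that tower between them. By convexity, the number $F$ of legs satisfies $F\gtrsim s\eta^2$. Every leg $\{p,q\}$ has three properties.

- **(L1)** The end $p$ has two neighbours in $X(p,q)$, and symmetrically for $q$. These are its tooth and the next vertex on a geodesic towards the end of the tower away from $q$.
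- **(L2)** Some $v\in I^\circ(p,q)$ has a neighbour $z\notin L(p,q)$. This follows from (3).
- **(L3)** No clean vertex is a junction of $\{p,q\}$. Indeed, $p$ and $q$ are bottlenecks of their tower's end pair, so a junction of $\{p,q\}$ is also a junction of that end pair.

Many legs may generate the same line. We show that when this happens, pairs formed from ends of different legs supply new lines.

Let $L$ be the line of a leg. By (L1) and Lemma 4(b), $G[L]$ has a cut vertex. Orient the legs generating $L$ using a root from Lemma 5. A *star* is a set of oriented legs generating the same line, any two of which, $(p,q)$ and $(p',q')$, satisfy $[p\,q\,q'\,p']$.

**Claim 1.** The legs generating a given line $L$ can be partitioned into at most three stars.

*Proof.* Each end of such a leg is a cut vertex of $G[L]$ with at least three neighbours in $L$. By Lemma 4(b),(c) and (L3), it is not interior to another leg generating $L$.

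Let $r$ be the root. Fix a leg $(p',q')$, and take $v,z$ for it from (L2). Let $Q$ be a geodesic in $G[L]$ from $p'$ through $v$ and $q'$ to $r$. Every other leg $(p,q)$ generating $L$ with $p'\in X(p,q)$ has both ends on $Q$. By the previous paragraph, these legs and $(p',q')$ span pairwise edge-disjoint subpaths of $Q$. Lemma 7, applied to $vz$ and $Q[v,r]$, shows that there are at most two such legs $(p,q)$.

Now list the legs by non-decreasing distance from $r$ to the outer end. By Lemma 6, each leg fails the star condition with at most two earlier legs. A greedy colouring with three colours proves the claim. ∎

A *span* is a pair of distinct outer ends in a star with at least three legs. Let $(p_1,q_1)$, $(p_2,q_2)$, $(p_3,q_3)$ be three legs of a star with line $L$. For $i\ne j$ we have
$$X(p_i,p_j)=X(p_i,q_i).\tag{4}$$
The inclusion $\subseteq$ follows from $[p_i\,q_i\,p_j]$. The reverse inclusion follows from Lemma 4(a), since every path in $G[L]$ from $p_j$ to $X(p_i,q_i)$ contains $p_i$.

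By (4), none of $p_1,p_2,p_3$ lies between the other two, so $p_3\notin L(p_1,p_2)$. We deduce that
$$\text{no generator of }L(p_1,p_2)\text{ has both ends in }X(p_1,p_2).\tag{5}$$
Suppose $\{c,c'\}$ were such a generator. By (4), $d(p_j,x)=d(p_j,p_1)+d(p_1,x)$ for $j\in\{2,3\}$ and $x\in\{c,c'\}$. In particular $p_2$ is not between $c$ and $c'$. Since $p_2\in L(c,c')$, it follows that $|d(p_2,c)-d(p_2,c')|=d(c,c')$. The same equality then holds for $p_3$. So $p_3\in L(c,c')=L(p_1,p_2)$, a contradiction.

**Claim 2.** Each line $M$ is generated by at most nine spans.

*Proof.* Suppose there are at least ten. By (4) and (L1), $G[M]$ has a cut vertex, so we may orient the spans using a root from Lemma 5. Either four of them have distinct outer ends, or four share an outer end.

In the first case, list the four outer ends as $a_1,\dots,a_4$ by non-increasing distance from the root. In the second case, list the four inner ends as $a_1,\dots,a_4$ by decreasing distance from the common outer end. Let $b_i$ be the other end of the $i$th span, and put $X_i=X(a_i,b_i)$. By (5), the second alternative of Lemma 6 cannot hold for two spans of $M$. So in both cases Lemma 6 and (5) give
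$$a_i\in X_j\setminus\{a_j\}\quad\text{and}\quad b_i\notin X_j\qquad\text{for }i<j.\tag{6}$$

Let $(a_i,c_i)$ and $(b_i,e_i)$ be the two legs of a star that give the $i$th span. Then $[a_i\,c_i\,e_i\,b_i]$ and $L(a_i,c_i)=L(b_i,e_i)$. By (4), $X_i=X(a_i,c_i)$.

Let $i<j$. By (6) and Lemma 4(b), $a_j$ is a bottleneck of $\{a_i,b_i\}$. By (L1) it has two neighbours in $X_j$. By Lemma 4, each such neighbour $y$ lies in $I(a_i,b_i)$ and satisfies $[y\,a_j\,b_i]$, so $y\in I(a_i,a_j)$. Thus $a_j$ is a junction of $\{a_i,b_i\}$. If $a_j$ were interior to the leg $\{a_i,c_i\}$, it would be a junction of that leg too, contrary to (L3). Hence $[a_i\,c_i\,a_j]$. Since $a_1\in X_j$ for all $j$, these relations combine to give
$$[a_1\,c_1\,a_2\,c_2\,a_3\,c_3\,a_4\,c_4].$$

Take $v\in I^\circ(a_1,c_1)$ and a neighbour $z\notin L(a_1,c_1)$ from (L2). Then $v\in X_j\setminus\{a_j\}$ for $j=2,3,4$. By Lemma 7, $z\in L(a_j,c_j)$ for at least one of these $j$. Lemma 4(b), applied to that line, gives $z\in X_j\subseteq M$. Applied to $M$, it then gives $z\in X_2$. As $b_1\notin X_2$, Lemma 4(a) yields $[z\,a_2\,b_1]$.

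However, $z\notin L(b_1,e_1)$, so $e_1\notin I(a_2,b_1)$. Since $a_2$ and $a_3$ are bottlenecks of $\{a_1,b_1\}$, we obtain $[a_1\,e_1\,a_2\,a_3\,b_1]$. All neighbours of $a_3$ in $I(a_1,b_1)$ lie in $I(a_2,b_1)\subseteq I(e_1,b_1)$. So $a_3$ is a junction of the leg $\{b_1,e_1\}$, contrary to (L3). ∎

We finish the proof of the proposition. If $F<18m$, we are done. Otherwise put $t=F/(6m)\ge3$. Claim 1 partitions the legs into at most $3m$ stars, so at least $F/2$ legs lie in stars of size at least $t$.

A vertex belongs to fewer than $\eta$ legs. Hence at least $F/(2\eta)$ distinct vertices are outer ends in these stars, and each of them belongs to at least $t-1$ spans. By Claim 2,
$$9m\ge\frac{F(t-1)}{4\eta}\gtrsim\frac{F^2}{\eta m}.$$
Thus $m\gtrsim F/\sqrt\eta\gtrsim s\eta^{3/2}$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

**Lemma 14.** The number $N$ of branch vertices satisfies $N\lesssim m^{9/10}$.

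*Proof.* Assume $N\ge6$, and put $\lambda=\max(1,m/N)$. Let $\mu=\lceil C_1\lambda\rceil$ and $\eta=\lceil C_2\lambda^2\rceil$, where $C_1$ is a large absolute constant and $C_2$ is large in terms of $C_1$.

Start with the set of all branch vertices. As long as it contains $\mu$ junctions of one pair, remove $\mu$ such junctions. By Lemma 10 this removes $O(m/\mu)$ vertices, which is at most $N/4$.

Next, as long as the remaining set contains a tower of size $\eta$, remove that tower. By Proposition 13 this removes $O(m/\sqrt\eta)$ vertices, which is again at most $N/4$.

The final set $U$ has at least $N/2$ vertices and contains no tower of size $\eta$. By Lemma 12, every pair has $O(\sqrt{m\eta})$ bottlenecks in $U$. Proposition 9, applied to all pairs from $U$, gives
$$N^2\lesssim(m\eta)^{3/2}+\eta^2\lesssim m^{3/2}\lambda^3+\lambda^4.$$
If $\lambda=1$, then $N\lesssim m^{3/4}$. Otherwise $N^5\lesssim m^{9/2}$ or $N^6\lesssim m^4$. Each case gives the claim. ∎

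A *thread* is a component of the subgraph induced by the vertices of degree two. If $G$ is a cycle, we instead take $G$ minus one vertex as its only thread. Every thread is a path.

**Lemma 15.** The number $\tau$ of threads satisfies $\tau\lesssim m^{9/10}$.

*Proof.* Let $N$ be the number of branch vertices. By Lemma 14 we may assume $\tau\ge6N+3$. Let $U$ contain one vertex from each thread. Call $a\in U$ *bad for* $b$ if there is $a'\in U\setminus\{a\}$ such that $[b\,a'\,a]$ and $\{a',a\}$ is a tower over $b$.

We claim that at most $N$ vertices are bad for a given $b$. For each bad $a$, fix a geodesic from $b$ through $a'$ to $a$. Since $a'$ and $a$ lie in different threads, this geodesic has a branch vertex between them. Let $x(a)$ be the last one, and let $P_a$ be the subpath from $x(a)$ to $a$. Then $P_a-x(a)$ lies in the thread of $a$.

Suppose $x(a)=x(\tilde a)=x$ with $a\ne\tilde a$ and $d(b,\tilde a)\ge d(b,a)$. Every $y\in P_{\tilde a}$ satisfies $[b\,a'\,x\,y]$, so $P_{\tilde a}\subseteq L(b,a')=L(b,a)$. This path starts in $I^\circ(b,a)$ and avoids $a$ and $b$. By Lemma 4(b) it stays in $I^\circ(b,a)$, contradicting $d(b,\tilde a)\ge d(b,a)$. So $a\mapsto x(a)$ is injective, which proves the claim.

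Let $\mathcal P$ consist of the pairs from $U$ in which neither vertex is bad for the other. Then $|\mathcal P|\ge\binom\tau2-\tau N\ge\tau^2/3$, and hypothesis (i) of Proposition 9 holds with $\eta=1$.

If a bottleneck of a pair has degree two, both of its neighbours lie on every geodesic joining that pair. Hence between any two bottlenecks in different threads there is a bottleneck that is a branch vertex. By Lemma 12, hypothesis (ii) holds with $\omega\lesssim m^{3/4}$. Proposition 9 gives $\tau^2\lesssim m^{7/4}$, which suffices. ∎

**Lemma 16.** We have $\sum_T|T|^2\lesssim m$, where the sum is over the threads $T$ that lie on a cycle and have $|T|\ge4$ vertices.

*Proof.* Let $T$ be such a thread, and let $C$ be a shortest cycle containing it. Then $C-T$ is a shortest path in $G-T$ (possibly a single vertex). So distances from vertices of $T$ to vertices of $C$ are the same in $G$ as in $C$.

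Consider the pairs $p,q\in T$ whose distance along $T$ is between $2$ and $|T|/2$. There are $\gtrsim|T|^2$ of them. Since $|T|<|C|$, the subpath of $T$ is the only $p$–$q$ geodesic.

We claim that every generator of $L(p,q)$ has both ends on this subpath. If not, we may assume that some generator has an end $c\in X(q,p)\setminus\{q\}$. Let $x$ be the vertex reached from $q$ by taking $\lfloor|C|/2\rfloor$ steps along $C$ in the direction of $p$. Then $x\in X(p,q)$, and Lemma 4 gives $[c\,q\,x]$. So some neighbour of $q$ is at distance $\lfloor|C|/2\rfloor+1$ from $x$. This is impossible, because both neighbours of $q$ lie on $C$.

If two of the pairs considered, from any threads, have the same line, then each lies on the subpath of the other. So they are equal. ∎

*Proof of Theorem 1.* Let $\nu$ be the number of vertices that lie on a cycle. By Lemmas 14–16 and the Cauchy–Schwarz inequality,
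$$\nu\le1+N+3\tau+\Big(\tau\sum_T|T|^2\Big)^{1/2}\lesssim m^{19/20}.$$
Contracting all bridges leaves $n-\mathrm{br}(G)$ vertices. Unless $G$ is a tree, each of them is the image of a vertex on a cycle. So $n-\mathrm{br}(G)\le\max(1,\nu)\lesssim m^{19/20}$. ∎

*Proof of Corollary 2.* Part 1 is immediate from Theorem 1.

For part 2, suppose $m<n-\mathrm{br}(G)$. By Theorem 1, $m$ is bounded by an absolute constant, and therefore so are $N$, $\tau$ and $\nu$. No three leaves are collinear, so the number of leaves is also bounded. Thus only the threads that lie on no cycle can be long, and all edges meeting these threads are bridges.

Shrinking each such thread to one vertex gives one of finitely many graphs. For each of these graphs, the corresponding examples are described by vectors of thread lengths. By Dickson's lemma, any subset of $\mathbb N^k$ has finitely many coordinatewise minimal elements. This proves part 2.

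For part 3, we have $\mathrm{ul}(G)\ge\mathrm{br}(G)$, so only the graphs in part 2 need attention. A large graph of that kind has a thread with $\Omega(n)$ vertices that lies on no cycle. Every pair from this thread has a universal line, so $\mathrm{ul}(G)=\Omega(n^2)$. ∎

## 7. Proof of Theorem 3

**Construction.** A *gadget* consists of three paths of length $k^3$, called *rails* $1,2,3$, which share a first vertex $o$ and are otherwise disjoint. The *height* $h(x)$ of a vertex is its distance from $o$ along its rail. For $j=1,\dots,k^2$, add two edges, called *rungs*, between the vertices of height $jk$:

- for odd $j$, join rails $1,2$ and rails $1,3$;
- for even $j$, join rails $1,2$ and rails $2,3$.

Let $G$ consist of $k^4$ gadgets that share $o$ and are otherwise disjoint. It has $n=3k^7+1$ vertices.

**Distances.** Vertices of heights $t$ and $u$ are at distance $t+u$ if they lie in different gadgets, and at distance $|t-u|$ if they lie on one rail.

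Fix two different rails of one gadget. Put $\rho_0=0$. For $j\ge1$, put $\rho_j=1$ if a rung joins these rails at height $jk$, and $\rho_j=2$ otherwise. Vertices of heights $t$ and $u$ on the two rails are at distance
$$\min_{0\le j\le k^2}\big(|t-jk|+|u-jk|+\rho_j\big).\tag{7}$$
Indeed, each term is the length of a walk. Conversely, a path between the rails passes through $o$, or uses a rung joining them, or uses at least two rungs. In each case its length is at least one of the terms.

For vertices $x,y\ne o$ of one gadget, put $e(x,y)=d(x,y)-|h(x)-h(y)|$. By (7):

- $e(x,y)=0$ exactly when $x$ and $y$ lie on the same rail;
- $e(x,y)=1$ exactly when they lie on different rails that are joined by a rung at a height between $h(x)$ and $h(y)$, inclusive;
- $e(x,y)\le1$ if $|h(x)-h(y)|\ge2k$, and $e(x,y)\le k+2$ always.

**No line is universal.** If $p,q\ne o$ lie in different gadgets, the distance formulas show that $L(p,q)$ is the union of their two rails. If they lie on different rails of one gadget, then $L(p,q)$ is contained in that gadget.

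Now let $p$ and $q$ lie on one rail, where $o$ is allowed. Their only geodesic runs along the rail. Take an edge of it, with heights $jk+\alpha$ and $jk+\alpha+1$, where $0\le\alpha<k$. By the choice of rungs, some other rail of the gadget satisfies $|\rho_j-\rho_{j+1}|=1$. Let $w$ be its vertex of height $jk+\beta$, where
$$\beta=k-\alpha-\tfrac12(1+\rho_j-\rho_{j+1})\in\{0,\dots,k\}.$$
For the distances from $w$ to the two ends of the edge, the minimum in (7) is attained at $j$ or $j+1$. Both distances equal $k+\tfrac12(\rho_j+\rho_{j+1}-1)$. So $w\notin L(p,q)$.

**Counting lines.** Pairs from different gadgets give at most $\binom{3k^4}2=O(k^8)$ lines. It remains to show that the pairs in one gadget give $O(k^4)$ lines.

Only $O(k^4)$ of these pairs contain $o$ or have heights differing by less than $3k$. So let $p,q\ne o$ have heights $t,t'$ with $t'-t\ge3k$. The vertex $o$ and the vertices of the other gadgets belong to $L(p,q)$ exactly when $p$ and $q$ lie on one rail.

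Suppose that $[x\,y\,w]$ for vertices of the gadget other than $o$, and that $h(y)$ lies at distance $\delta\ge1$ outside the interval between $h(x)$ and $h(w)$. Then
$$e(x,w)=2\delta+e(x,y)+e(y,w)\ge2.$$
This forces $|h(x)-h(w)|<2k$ and $\delta\le k$, so the three heights span less than $3k$.

Consequently, a vertex $z\ne o$ of the gadget, of height $u$, lies in $L(p,q)$ exactly when one of the following holds:
$$\begin{aligned}
u\le t\quad&\text{and}\quad e(z,q)=e(z,p)+e(p,q),\\
t\le u\le t'\quad&\text{and}\quad e(p,q)=e(p,z)+e(z,q),\\
u\ge t'\quad&\text{and}\quad e(z,p)=e(z,q)+e(p,q).
\end{aligned}$$
The left side of each equation is at most $1$, so only the values $\min(e,2)$ matter.

Cut each rail into *segments*: the single vertices whose height is divisible by $k$, and the subpaths strictly between them. The value $\min(e(x,y),2)$ depends only on the segments of $x$ and $y$.

The segments of $p$ and $q$ also determine which of the three cases applies to $z$, with one exception. The exception is when $u$ lies strictly between the same two consecutive multiples of $k$ as $t$ (or as $t'$). Such a vertex $z$ belongs to the line exactly when it lies on the rail of $p$ (respectively, of $q$).

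Thus $L(p,q)$ depends only on the segments of $p$ and $q$. A gadget has $O(k^2)$ segments, so its pairs give $O(k^4)$ lines. Altogether, $\ell(G)=O(k^8)=O(n^{8/7})$. ∎
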